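\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}

\title{A short proof of the tight minimum degree condition for apex-outerplanar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yoo proved that if $H$ is a spanning subgraph of a contractibly orderable graph, then minimum degree $|V(H)|$ forces a minor consisting of $H$ and an apex, where the apex is represented by a single vertex.
We give a short proof by way of a stronger statement that has no degree hypothesis.
The proof shrinks a set of vertices, without changing their degrees, until one vertex is left. That vertex is the apex.
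The only outside tool is Menger's theorem, which is applied at one place.
The stronger statement also shortens the treatment of the outerplanar examples of Liu and Yoo, and the same argument gives their theorem on butterfly minors.
\end{abstract}

\section{Introduction}

An \emph{$H$-minor} in a graph\footnote{Graphs and digraphs are finite and simple. Those with a minimum degree condition are nonempty.} $G$ assigns to the vertices of $H$ disjoint nonempty connected subsets of $V(G)$, their \emph{branch sets}, so that adjacent vertices receive sets joined by an edge.
The following question is due to Seymour (see \cite{LY}).

\begin{question}\label{q:degree}
Which graphs $H$ are minors of all graphs of minimum degree at least $|V(H)|-1$?
\end{question}

For such an $H$, the graphs with no $H$-minor can be greedily colored with $|V(H)|-1$ colors, which connects the question to Hadwiger's conjecture.
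The complete graph on $|V(H)|-1$ vertices shows that no smaller degree would suffice.
Positive answers include trees, cycles, stars with an apex (by a theorem of Mader \cite{Mader}) and wheels \cite{Turner}; see \cite{Diwan,NT} for others.

\subsection{Minors in undirected graphs}

Write $H^+$ for $H$ together with one more vertex, the \emph{apex}, joined to all of $V(H)$.
Our purpose is to give a simpler proof of the main theorem of Liu and Yoo.
The definitions needed for the next two statements are in Section \ref{sec:orderings}.

\begin{theorem}[\cite{LY}]\label{thm:main}
Let $H$ be a spanning subgraph of a contractibly orderable graph, and let $G$ have minimum degree at least $|V(H^+)|-1$.
Then $G$ has an $H^+$-minor in which the branch set of the apex is a single vertex.
\end{theorem}

We deduce it from a statement about all graphs.

\begin{theorem}\label{thm:local}
Let $\F$ be a contractible family and let $G$ be a nonempty graph.
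Then there are $a\in V(G)$ and $F\in\F$ with $|V(F)|=\deg_G(a)$ such that $G$ has an $F^+$-minor in which the branch set of the apex is $\{a\}$.
\end{theorem}

The proof in \cite{LY} grows a partial copy of $H$ on a set $S$, subject to a degree bound outside $S$ and to the absence of separations of order less than $|S|$ that cut a vertex off from $S$.
It has three reductions: removing a separation of order $|S|$ by Menger's theorem, contracting an edge, and adding a vertex.
The condition on separations must be checked again after each one.
Once $H$ is complete, a further application of Menger's theorem attaches the apex.

We make two changes.
First, we do not stop when $H$ is complete, but continue until a single vertex remains.
This removes both the degree bound from the induction and the construction of the apex.
Second, whenever we add a vertex, we pass to a minimal set with a small neighborhood.
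Minimality is itself the condition needed to continue, so separations need no reduction of their own.

Several ingredients come from earlier work.
The alternative between adding a common neighbor and contracting an edge is that of Liu and Yoo, and is built into their definition.
Moving a minor along disjoint paths to an extremal separator goes back to the proofs of the path-width theorem \cite{BRST,Diestel95}.
Our use of it is closest to Seymour's proof of that theorem \cite{Seymour}; see \cite{LS,LY2} for related arguments on tree-width.
Running degree-preserving reductions until the graph is exhausted is a technique of Mader, presented and extended by Diwan \cite{Diwan}.
Our contribution is to combine these ideas in the form of Theorem \ref{thm:local}.

Theorem \ref{thm:local} also gives a quick route to the explicit examples in \cite{LY}, with no need for the rooted orderings and the gluing lemma used there.

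\begin{corollary}[\cite{LY}]\label{cor:examples}
The conclusion of Theorem \ref{thm:main} holds when $H$ is a cactus, and when $H$ is a spanning subgraph of a maximal outerplanar graph whose weak dual is a path, a complete cubic tree or a complete binary tree.
\end{corollary}

\subsection{Butterfly minors in directed graphs}

A \emph{butterfly minor} of a digraph is formed by deletions and by contracting arcs that are the only arc leaving their tail or the only arc entering their head.
An \emph{in-arborescence} is a rooted tree with all arcs directed towards the root.
The digraph $\vec H^+$ consists of $\vec H$ and an \emph{apex source}, which sends an arc to each vertex of $\vec H$.
Our argument also proves the following.

\begin{theorem}[\cite{LY}]\label{thm:directed}
Let $\vec H$ be an in-arborescence, and let $\vec G$ have minimum out-degree at least $|V(\vec H)|$.
Then $\vec H^+$ is a butterfly minor of $\vec G$, with the apex source represented by a single vertex.
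\end{theorem}

\subsection{Paper outline}

Section \ref{sec:orderings} begins with the definitions, and Section \ref{sec:proof} contains the whole proof of Theorems \ref{thm:main} and \ref{thm:local}.
The later sections are not needed for it.
Corollary \ref{cor:examples} is proved in Section \ref{sec:examples} and Theorem \ref{thm:directed} in Section \ref{sec:digraphs}.
Section \ref{sec:remarks} discusses the limits of the argument.

\section{Contractible orderings}\label{sec:orderings}

Let $K$ be a clique, possibly empty, of a graph $F$.
We write $F_K$ for the result of adding to $F$ a new vertex with neighborhood $K$.
When $|K|=2$, we write $F/K$ for the simple graph that results from contracting the edge in $K$.

We first recall the definitions from \cite{LY}.
For an ordering $\omega=(\omega_1,\dots,\omega_t)$ of $V(H)$ and $0\le s\le t$, put $\omega_{[s]}=\{\omega_1,\dots,\omega_s\}$.
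The ordering is \emph{recursive} if, for each $s<t$, the neighbors of $\omega_{s+1}$ in $\omega_{[s]}$ form a clique $K(\omega,s)$ of size at most two.
A nonempty set $\Omega$ of recursive orderings is a \emph{contractible ordering} if, whenever $\omega\in\Omega$ and $|K(\omega,s)|=2$, we have
\[
H[\omega_{[s]}]/K(\omega,s)\cong H[\omega'_{[s-1]}]\qquad\text{for some }\omega'\in\Omega.
\]
A graph with such a set is \emph{contractibly orderable}.

Only the following feature of this definition matters to us.
A class $\F$ of graphs, closed under isomorphism and containing the empty graph, is a \emph{contractible family} if every $F\in\F$ has a clique $K$ of size at most two such that
\begin{equation}\label{eq:family}
F_K\in\F,\qquad\text{and}\qquad F/K\in\F\ \text{ if }|K|=2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use Menger's theorem \cite{Menger} in this form: for vertex sets $A$ and $B$ of a graph, either there are $s+1$ disjoint paths from $A$ to $B$, or some set of at most $s$ vertices meets every such path.
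A path may consist of one vertex.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.
A nonempty set $X$ is \emph{extreme} if $|N(Y)|>|N(X)|$ for every nonempty $Y\subsetneq X$.
(The term is borrowed from the analogous notion for edge-cuts; see \cite{Nagamochi}.)

Fix a contractible family $\F$, and call a vertex $a$ as in Theorem \ref{thm:local} an \emph{$\F$-apex} of $G$.
Suppose that we contract edges not incident with $a$, without changing the degree of $a$.
If $a$ is an $\F$-apex of the new graph, then undoing the contractions shows that it is an $\F$-apex of $G$.
Both reductions below are of this kind.

\begin{lemma}\label{lem:main}
Let $X$ be an extreme set in a graph $G$.
If $G[N(X)]$ has a spanning subgraph $F\in\F$, then $X$ contains an $\F$-apex of $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|X|$.
If $X=\{a\}$, then $|V(F)|=\deg_G(a)$, and $a$ and $F$ form a copy of $F^+$.
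So let $|X|\ge2$, put $s=|N(X)|$, and take a clique $K$ of $F$ as in \eqref{eq:family}.

\medskip\noindent
\textbf{Case 1:} \emph{No vertex of $X$ is adjacent to all of $K$.}
Since $X\neq\emptyset$ and $K\subseteq N(X)$, we have $|K|=2$.
Contract the edge in $K$.
No vertex of $X$ changes its degree.
The size of $N(X)$ drops by one, and that of $N(Y)$ drops by at most one for each $Y\subseteq X$, so $X$ is still extreme.
Its neighborhood is now spanned by $F/K\in\F$, and induction applies.

\medskip\noindent
\textbf{Case 2:} \emph{Some $v\in X$ is adjacent to all of $K$.}
The set $S=N(X)\cup\{v\}$ has size $s+1$ and is spanned by a copy of $F_K\in\F$.
As $N(X\setminus\{v\})\subseteq S$, we can choose a minimal nonempty set $Y\subseteq X\setminus\{v\}$ with $|N(Y)|\le s+1$.
By minimality, $Y$ is extreme.

There are $s+1$ disjoint paths from $N(Y)$ to $S$ in $G\setminus Y$.
Otherwise, by Menger's theorem, some $Z\subseteq V(G)\setminus Y$ with $|Z|\le s$ meets all such paths, and hence all paths of $G$ from $Y$ to $S$.
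The set $W$ of vertices reachable from $Y$ in $G\setminus Z$ then avoids $S$, so $Y\subseteq W\subseteq X\setminus\{v\}$.
But $N(W)\subseteq Z$, which is impossible because $X$ is extreme.

Since $|N(Y)|\le s+1=|S|$, the paths cover $N(Y)$ and $S$, and each path has exactly one vertex in each of these sets.
Contract every path onto its vertex in $N(Y)$.
The edges incident with $Y$ are unaffected, so $Y$ is still extreme and its vertices keep their degrees.
Now $N(Y)$ is spanned by a copy of $F_K$, and induction applies to $Y\subsetneq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The vertex set of a component of $G$ is extreme and has empty neighborhood.
Apply Lemma \ref{lem:main} to it, with $F$ the empty graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After adding edges, we may assume that $H$ has a contractible ordering $\Omega$.
Put $t=|V(H)|$.
Let $\F$ consist, up to isomorphism, of the graphs $H[\omega_{[s]}]$ with $\omega\in\Omega$ and $0\le s<t$, and of all graphs containing $H$ as a subgraph.
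Then $\F$ is contractible: take $K=K(\omega,s)$ for a graph of the first kind and $K=\emptyset$ for one of the second.
Let $a$ and $F$ be given by Theorem \ref{thm:local}.
Since $|V(F)|=\deg_G(a)\ge t$, the graph $F$ contains $H$.
So the $F^+$-minor contains an $H^+$-minor in which the apex has branch set $\{a\}$.
\end{proof}

\subsection{Examples of contractible families}\label{sec:examples}

A \emph{cactus} is a connected graph all of whose blocks are edges or cycles.
A maximal outerplanar graph on at least three vertices is a triangulated polygon.
Its \emph{weak dual} is the tree whose nodes are the triangles, two being adjacent when they share an edge.

\begin{proposition}\label{prop:path}
Maximal outerplanar graphs whose weak dual is a path are contractibly orderable.
Every cactus is a spanning subgraph of a contractibly orderable graph.
\end{proposition}

\begin{proof}
It suffices to find a recursive ordering $\omega$ in which $\omega_s\in K(\omega,s)$ whenever $|K(\omega,s)|=2$.
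Indeed, the earlier neighbors of $\omega_s$ form a clique, so in $H[\omega_{[s]}]$ contracting $\omega_s$ onto one of them amounts to deleting $\omega_s$.
Thus $\{\omega\}$ is a contractible ordering.

If the weak dual is a path, list the vertices of its first triangle, ending with one that lies in the second triangle if there is a second.
Then list the new vertex of each successive triangle.
Each triangle is attached along an edge containing the vertex listed most recently, as required.

For a cactus, start with any vertex and add the blocks one by one, each meeting the part already listed in a single vertex $r$.
For an edge $ru$, append $u$.
For a cycle $ru_1\cdots u_kr$, add all missing edges $ru_i$ and append $u_1,\dots,u_k$.
\end{proof}

For $d\in\{2,3\}$ and $h\ge0$, let $T_{d,h}$ be the rooted tree of depth $h$ in which each node of depth less than $h$ has $d$ children if it is the root, and two children otherwise.
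These are the \emph{complete binary} ($d=2$) and \emph{complete cubic} ($d=3$) trees.
A maximal outerplanar graph with weak dual $T_{d,h}$ is unique up to isomorphism.
It is built from a triangle in $h$ rounds, by gluing triangles first to $d$ of its sides and afterwards to both free sides of each triangle of the previous round.

\begin{proposition}\label{prop:tree}
Let $H$ be maximal outerplanar with weak dual $T_{d,h}$.
Then there is a contractible family in which every member with at least $|V(H)|$ vertices contains $H$ as a subgraph.
\end{proposition}

\begin{proof}
Call a maximal outerplanar graph \emph{shallow} if its weak dual can be rooted at a node of degree at most $d$ so that all nodes have depth at most $h$.
A shallow graph not isomorphic to $H$ has fewer vertices than $H$.
Let $\F$ consist of the complete graphs on at most two vertices, the graphs containing $H$, and the shallow graphs.
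For $F$ of the first two kinds, \eqref{eq:family} holds with $K=V(F)$ and $K=\emptyset$, respectively.

Let $F\not\cong H$ be shallow, with its weak dual rooted as above.
Some node $f$ of depth less than $h$ has fewer children than in $T_{d,h}$.
So $f$ has degree at most two, and the triangle $f$ has a side on the outer cycle.
Let $K$ be the set of ends of this side.
Passing to $F_K$ gives $f$ another child, so $F_K$ is shallow.

If $F$ is a triangle, then $F/K\cong K_2$.
Otherwise $F/K$ is maximal outerplanar, and its weak dual arises by deleting $f$ if $f$ has degree one and suppressing $f$ if it has degree two.
If $f$ was the root, make a child of $f$ the new root.
No depth increases.
The root still has degree at most $d$: this needs checking only when $f$ was the root and $d=2$, and then $f$ had just one child, which has lost a neighbor.
So $F/K$ is shallow.
\end{proof}

Corollary \ref{cor:examples} follows by combining Proposition \ref{prop:path} with Theorem \ref{thm:main}, and Proposition \ref{prop:tree} with Theorem \ref{thm:local}.

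\section{Digraphs}\label{sec:digraphs}

In this section $N(X)$ is the set of vertices outside $X$ that receive an arc from $X$, and extreme sets are defined accordingly.
Menger's theorem holds as stated above for directed paths.

Let $\vec H$ be an in-arborescence on $t$ vertices, listed in order of distance to the root.
For $0\le s\le t$, let $\vec F_s$ be the subdigraph induced by the first $s$ vertices.
For $s>t$, let $\vec F_s$ be $\vec H$ with $s-t$ isolated vertices added.
Thus $\vec F_{s+1}$ always arises from $\vec F_s$ by adding a vertex and at most one arc, which leaves that vertex.

\begin{lemma}\label{lem:directed}
Let $X$ be an extreme set in a digraph $\vec G$, and suppose that $N(X)$ is spanned by a copy of $\vec F_s$.
Then some $a\in X$, of out-degree $d$ say, by itself represents the apex source in a butterfly minor $\vec F_d^+$ of $\vec G$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being immediate.
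Let $|X|\ge2$.
Every vertex of $N(X)$ receives an arc from $X$, so for some $v\in X$ the set $S=N(X)\cup\{v\}$ is spanned by a copy of $\vec F_{s+1}$.
Choose $Y$ as in Case 2 of Lemma \ref{lem:main}.
The argument there, read with directed paths, gives $s+1$ disjoint directed paths from $N(Y)$ to $S$ in $\vec G\setminus Y$.
They cover both sets, and each path meets each set once.

Keep only the arcs with tail in $Y$, the arcs of the paths, and the arcs of the copy of $\vec F_{s+1}$.
Every vertex of a path except its last now has out-degree one, so contracting the paths produces a butterfly minor.
In it $Y$ is extreme, the vertices of $Y$ have their original out-degrees, and $N(Y)$ is spanned by a copy of $\vec F_{s+1}$.
Induction applies to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directed}]
Let $X$ be the vertex set of a strong component that no arc leaves.
Then $X$ is extreme and $N(X)=\emptyset$, so Lemma \ref{lem:directed} applies with $s=0$.
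The resulting $d$ is at least $t$, so $\vec F_d$ contains $\vec H$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our argument does not settle the following conjecture of Liu and Yoo.

\begin{conjecture}[\cite{LY}]
For every outerplanar graph $H$, the graph $H^+$ is a positive answer to Question \ref{q:degree}.
\end{conjecture}

The obstacle is Case 1 of Lemma \ref{lem:main}, as it is in \cite{LY}.
The maximal outerplanar graphs, together with the complete graphs on at most two vertices, do form a contractible family.
But contracting an outer edge of a partial copy of $H$ can produce a graph that is not a subgraph of $H$.
For this family, Theorem \ref{thm:local} therefore yields some triangulated polygon on $\deg_G(a)$ vertices, and not a prescribed one.

\end{document}
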